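\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pur}{\operatorname{Pur}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{A sharp transition in Stabilizer Entropy for relative-error purity estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subsystem purity of a highly entangled state is exponentially small, so only estimates with relative error are informative. Known efficient protocols require few non-Clifford gates or, more generally, a large stabilizer group. We determine when a bound on the Stabilizer Entropy (SE) $M_\alpha$ is enough. For $\alpha<2/3$, the purity of any subsystem of an unknown $n$-qubit pure state can be estimated to relative error $\eps$ with $\poly(n,2^{M_\alpha},1/\eps)$ copies and time. For $\alpha\ge2/3$, the task can require $2^{\Omega(n)}$ copies even when $M_\alpha=O(1)$. The exponent of the cost diverges at the transition with critical index one. For the R\'enyi entanglement entropy of order $s>1$, the critical line is $1/\alpha+1/s=2$. For states of stabilizer nullity $\nu$, which include those prepared with $\nu$ $T$ gates, we show that $O(n+\nu2^{\nu/2}/\eps^2)$ copies suffice and $\Omega(2^{\nu/2}/\eps^2)$ are necessary.
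\end{abstract}
\maketitle

\section{Introduction}
A quantum computation that is hard to simulate must produce both entanglement and non-stabilizerness~\cite{gottesman}. Checking how much entanglement has been produced is itself a hard task. With no assumption on the state, estimating the purity of a subsystem within a constant factor takes a number of copies proportional to its dimension~\cite{acharya}. Stabilizer states are an exception: they can be learned efficiently~\cite{montanaro}, and their entanglement then follows from linear algebra~\cite{fattal}.

Leone, Oliviero, Esposito and Hamma~\cite{source} showed that this advantage survives a small amount of doping. With $\poly(n)\exp(t)$ queries to a Clifford circuit containing $t$ non-Clifford gates, their protocol determines the subsystem purity of the output within a factor $4^t$, provided that $t$ does not exceed the size of the smaller subsystem. Later work uses only copies of the state, and replaces $t$ by the stabilizer nullity $\nu$, where $2^{n-\nu}$ is the size of the stabilizer group. Gu, Oliviero and Leone~\cite{gu} and Grewal, Iyer, Kretschmer and Liang~\cite{cheap} estimate entanglement entropies in polynomial time with additive error $O(\nu)$. Cao, Cheng and Zhou~\cite{cao} recover the entanglement spectrum at a cost exponential in $\nu$, through tomography of the $\nu$ logical qubits~\cite{learning}.

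All these methods rest on a large stabilizer group, which arbitrarily small rotations can destroy. For the von Neumann entropy this is harmless, since the Fannes inequality allows one to smooth the nullity~\cite{cao}. An exponentially small purity has no such continuity. For the same reason, the recent tomography of states with bounded stabilizer extent~\cite{extent,marton}, which is accurate in trace distance, does not determine it. The Stabilizer Entropy (SE)~\cite{se} can be small even when the stabilizer group is trivial. The question of this paper is whether a small SE, by itself, makes the purity measurable.

The answer depends sharply on the R\'enyi index $\alpha$ of the SE. There are two main results.

(i) There is a transition at $\alpha=2/3$. Below it, all states with $M_\alpha=O(\log n)$ admit polynomial-time purity estimation with inverse-polynomial relative error, for every bipartition. At or above it, exponentially many copies are needed. We locate the transition for every R\'enyi entanglement entropy of finite order $s>1/2$, $s\ne1$ (Proposition~\ref{prop:transition}).

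(ii) For states of nullity $\nu$, relative error $\eps$ costs $2^{\nu/2}/\eps^2$ copies, up to a factor $O(\nu)$ and an additive $O(n)$ (Proposition~\ref{prop:nullity}). For doped circuits this replaces the factor $4^t$ of Ref.~\cite{source} by $1\pm\eps$, with no access to the circuit and no condition on the bipartition.

{\em Setup.---} Split $n$ qubits as $E|F$, with dimensions $d=d_Ed_F=2^n$. Let $\PP$ be the set of $d^2$ Hermitian Pauli strings and $\PP_E$ those supported on $E$. We write $\psi=\ket\psi\bra\psi$, $\psi_E=\tr_F\psi$ and $f(P)=\tr^2(P\psi)$. Logarithms are in base two, $0<\eps<1$, and protocols must succeed with probability at least $2/3$. The SE of a state $\rho$ is
\be
M_\alpha(\rho)=\frac1{1-\alpha}\log\frac{\sum_P|\tr(P\rho)|^{2\alpha}}{\sum_P\tr^2(P\rho)} .
\ee
It is Clifford invariant and non-increasing in $\alpha$, and for $\alpha=2$ it is the quantity used in Ref.~\cite{source}. Pure states satisfy $M_\alpha\le\nu$~\cite{se}, and $\nu\le t$ if the state is prepared with $t$ $T$ gates.

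The gap between $M_\alpha$ and $\nu$ can be very large. The $W$ state on $n\ge3$ qubits has $\nu=n-1$. However, only strings that flip zero or two qubits have nonzero expectation on it, so $M_\alpha\le2\log n$. The state $(\cos\theta\ket0+\sin\theta\ket1)^{\otimes n}$ with $\theta=n^{-4/5}$ has $\nu=n$ and $M_{5/8}=O(n\theta^{5/4})=O(1)$. Result (i) covers the Clifford orbits of both.

We use three families of norms. For an operator $G=d^{-1}\sum_P\tr(PG)P$, set
\be
\NN_p(G)=\Big(\frac1d\sum_{P\in\PP}|\tr(PG)|^p\Big)^{1/p},
\qquad\text{so that}\qquad
\NN_{2\alpha}(\psi)^{2\alpha}=2^{(1-\alpha)M_\alpha(\psi)} .
\ee
For a vector $\ket v$, not necessarily normalized, $\|v\|_q$ is the Schatten $q$-norm of its $d_E\times d_F$ coefficient matrix. Thus $\|v\|_2$ is the usual norm, and
\be
\pur(\psi_E)=\|\psi\|_4^4,\qquad
S_s(\psi_E)=\frac{\log\tr\psi_E^s}{1-s}=\frac{2s}{1-s}\log\|\psi\|_{2s}.
\label{eq:renyi}
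\ee
For a list of numbers $c$, $|c|_p$ is the $\ell^p$ norm. Finally, define the critical index
\be
\alpha_s=\frac1{1+|1-1/s|}=
\begin{cases}s,&1/2\le s\le1,\\ s/(2s-1),&s\ge1.\end{cases}
\ee
In particular $\alpha_2=2/3$.

We need the bilinear Riesz--Thorin theorem~\cite{interp}. Suppose that a complex bilinear map has norm at most $A_j$ for input exponents $(p_j,p'_j)$ and output exponent $q_j$, with $j=0,1$ and all exponents in $[1,\infty]$. Then it has norm at most $A_0^{1-\theta}A_1^\theta$ for the exponents given by $1/p=(1-\theta)/p_0+\theta/p_1$, and likewise for $p'$ and $q$. This holds for weighted $\ell^p$ norms and for Schatten norms.

The following lemma links the Pauli basis to the Schmidt basis. It is a Young-type inequality, in the spirit of harmonic analysis on phase space~\cite{werner}.

\begin{lemma}\label{lem:young}
Let $1/2\le s<\infty$ and $r=2\alpha_s$. For every bipartition, operator $G$ and vector $\ket u$,
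\be
\|Gu\|_{2s}\le\NN_r(G)\,\|u\|_{2s}.
\label{eq:young}
\ee
In particular, if $\ket u$ is a unit vector and $\ket v$ is arbitrary,
\be
\|v\|_{2s}\le\NN_r(\ket v\bra u)\,\|u\|_{2s}.
\label{eq:compare}
\ee
\begin{proof}
Pauli strings are product unitaries, so they preserve every $\|\cdot\|_q$. The triangle inequality then gives $\|Gu\|_q\le\NN_1(G)\|u\|_q$ for $q=1$ and $q=\infty$. Since $\NN_2(G)$ is the Hilbert--Schmidt norm, also $\|Gu\|_2\le\NN_2(G)\|u\|_2$. Now interpolate the map $(G,u)\mapsto Gu$, with the last bound as the endpoint $\theta=1$. For $s\ge1$ use $q=\infty$ and $\theta=1/s$, which gives $1/r=1-1/(2s)$. For $s\le1$ use $q=1$ and $\theta=2-1/s$, which gives $r=2s$. Equation~\eqref{eq:compare} is the case $G=\ket v\bra u$.
\end{proof}
\end{lemma}

A first consequence is that the global SE controls the SE of every subsystem, with no dependence on the dimension, if one shifts the index.

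\begin{proposition}\label{prop:sub}
Let $1/2\le\alpha<2/3$ and $\beta=\alpha/(2-2\alpha)<1$. For every pure state $\psi$ and subsystem $E$,
\be
M_\beta(\psi_E)\le\frac{M_\alpha(\psi)+2\beta M_2(\psi)}{1-\beta}\le\frac{2M_\alpha(\psi)}{2-3\alpha}.
\label{eq:sub}
\ee
For each $\alpha$, there are states with arbitrarily large $M_\alpha$ that attain the first bound up to an additive constant. See App.~\ref{app:sub} for the proof.
\end{proposition}

A bound on $M_\beta(\psi_E)$ with $\beta<1$ prevents a huge number of tiny Pauli expectations from carrying the purity. The condition $\beta<1$ is exactly $\alpha<2/3$.

\section{Compression algorithm}
The cleansing map of Ref.~\cite{source} moves the non-Clifford resources onto a few qubits. This is impossible when the stabilizer group is trivial. We use a Clifford unitary to concentrate the state on a few {\em amplitudes} instead, and we control the error with Lemma~\ref{lem:young}.

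The unitary comes from two known results, both based on the polynomial Freiman--Ruzsa theorem~\cite{ggmt}. Here $C_1$ and $C_2$ are universal constants.

(A) If $d^{-1}\sum_Pf(P)^2\ge w$, then some stabilizer state has fidelity $\Omega(w^{C_1})$ with $\psi$~\cite{inverse}.

(B) If some stabilizer state has fidelity at least $\tau$ with $\psi$, then an algorithm using copies of $\psi$ and time $\poly(n,1/\tau)$ outputs, with high probability, a stabilizer state of fidelity at least $\tau^{C_2}$~\cite{marton}.

Suppose that $M_\alpha(\psi)\le M$ for a known $M$, with $1/2\le\alpha<1$. Then $d^{-1}\sum_Pf(P)^2=2^{-M_2(\psi)}\ge2^{-M}$. In time $\poly(n,2^M)$ we therefore find a stabilizer state $\phi$ with $|\langle\phi|\psi\rangle|^2\ge\gamma$, where $\gamma=2^{-O(M+1)}$. Let $D$ be a Clifford unitary with $D\ket\phi=\ket{\mathbf0}$. Write $D\ket\psi=\sum_zc_z\ket z$, and fix the global phase so that $c_0\ge\sqrt\gamma$.

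\begin{lemma}\label{lem:sparse}
The amplitudes obey
\be
|c|_{2\alpha}\le K:=\gamma^{-1/2}\,2^{(1-\alpha)M/(2\alpha)}=2^{O(M+1)}.
\label{eq:K}
\ee
Moreover, let $r=2\alpha_s$. For every bipartition and every list $e$,
\be
\Big\|D^\dagger\sum_ze_z\ket z\Big\|_{2s}\le|e|_r\|\phi\|_{2s},
\qquad
\|\phi\|_{2s}\le|c|_r\|\psi\|_{2s}.
\label{eq:twoway}
\ee
\begin{proof}
For $a,b\in\mathbb F_2^n$, the expectation of $Z^bX^a$ on $D\ket\psi$ is $R_{ab}=\sum_z(-1)^{b\cdot z}\bar c_zc_{z+a}$. Its average over $b$ is $c_0c_a$. Since $2\alpha\ge1$, Jensen's inequality gives $|c_0c_a|^{2\alpha}\le d^{-1}\sum_b|R_{ab}|^{2\alpha}$. Summing over $a$ yields $c_0|c|_{2\alpha}\le\NN_{2\alpha}(\psi)$, which implies Eq.~\eqref{eq:K}.

Next let $\ket v=D^\dagger\sum_ze_z\ket z$. We have $|\bra{\mathbf0}Z^bX^aD\ket v|=|e_a|$ for every $b$, so $\NN_r(\ket v\bra\phi)=\NN_r(\ket\phi\bra v)=|e|_r$. The first bound in Eq.~\eqref{eq:twoway} is Eq.~\eqref{eq:compare} with unit vector $\phi$. The second is Eq.~\eqref{eq:compare} with unit vector $\psi$, taking $e=c$.
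\end{proof}
\end{lemma}

The rest of the algorithm is hard thresholding~\cite{donoho} at a level $\lambda<1$.

First, measure $O(\lambda^{-2}\log(2/\lambda))$ copies of $D\ket\psi$ in the computational basis. At most $\lambda^{-2}$ strings have $|c_z|\ge\lambda$, so with high probability all of them appear in the set $L$ of outcomes.

Second, for each $z\in L\cup\{\mathbf0\}$, estimate $c_0c_z$ within $\lambda\gamma/4$ by measuring the Hermitian and anti-Hermitian parts of $\ket{\mathbf0}\bra z$. Dividing by the resulting estimate of $c_0$ gives numbers $\tilde c_z$ with $|\tilde c_z-c_z|\le\lambda$. This takes time $\poly(n,1/\gamma,1/\lambda)$.

Third, set $\hat c_z=\tilde c_z$ if $z\in L$ and $|\tilde c_z|\ge2\lambda$, and $\hat c_z=0$ otherwise. The output is the classical description of $\ket{\hat\psi}=D^\dagger\sum_z\hat c_z\ket z$.

\begin{proposition}\label{prop:learn}
Let $1/2<s<\infty$, $1/2\le\alpha<\alpha_s$ and $M_\alpha(\psi)\le M$. With
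\be
\poly(n)\,\big(2^{M+1}/\eps\big)^{O(1/(\alpha_s-\alpha))}
\label{eq:cost}
\ee
copies and time, the algorithm achieves $\|\psi-\hat\psi\|_{2s}\le\eps\|\psi\|_{2s}$ for all bipartitions at once. For fixed integer $s\ge2$ and any given bipartition, $\|\hat\psi\|_{2s}$ can be computed within a time bound of the same form.
\begin{proof}
Put $p=2\alpha<r=2\alpha_s$. A retained string has $|c_z|\ge\lambda\ge|c_z-\hat c_z|$, and a discarded string has $|c_z|\le3\lambda$. In both cases $|c_z-\hat c_z|\le\min\{|c_z|,3\lambda\}$. Hence $|c-\hat c|_r^r\le(3\lambda)^{r-p}K^p$. Since $1\le|c|_r\le|c|_p\le K$, Eq.~\eqref{eq:twoway} gives
\be
\|\psi-\hat\psi\|_{2s}\le|c-\hat c|_r\,|c|_r\,\|\psi\|_{2s}\le K^2(3\lambda)^{1-\alpha/\alpha_s}\|\psi\|_{2s}.
\ee
Choose $3\lambda=(\eps/K^2)^{\alpha_s/(\alpha_s-\alpha)}$.

For integer $s$, $\|\hat\psi\|_{2s}^{2s}$ is the expectation on $\ket{\hat\psi}^{\otimes s}$ of the cyclic shift of the $s$ copies of $E$. This shift is a Clifford unitary. The expectation is thus a linear combination of at most $|L|^{2s}$ matrix elements of a Clifford circuit. Each can be computed, with its phase, in polynomial time~\cite{bravyi}.
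\end{proof}
\end{proposition}

For $s=2$, this is a polynomial-time estimate of the purity with relative error $O(\eps)$, however small the purity is.

\section{Phase transition in the R\'enyi index}
We now show that the condition $\alpha<\alpha_s$ cannot be relaxed. The lower bounds hold for arbitrary joint measurements and unlimited computation time.

\begin{proposition}\label{prop:transition}
Fix $1/2<s<\infty$ with $s\ne1$. Consider estimating $S_s(\psi_E)$ with additive error from $N$ copies of a pure state, under the promise $M_\alpha(\psi)\le M$. Implicit constants may depend on $s$, and in (c) also on $\alpha$. The lower bounds refer to the balanced bipartition.

(a) For $1/2\le\alpha<\alpha_s$, any error $\eps$ is achievable with the number of copies in Eq.~\eqref{eq:cost}. Conversely, for all sufficiently large $n$, error $1$ requires
\be
\log N\ge\frac{(1-\alpha_s)(1-\alpha)}{\alpha_s-\alpha}\,\big(M-O(1)\big).
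\label{eq:lower}
\ee

(b) For $\alpha=\alpha_s$, error $O(M+1)$ is achievable with $\poly(n,2^M)$ copies and time. Conversely, for $M\le n/5$, error below $M/2-O(1)$ requires $2^{\Omega(n)}$ copies.

(c) For $\alpha>\alpha_s$, error $o(n)$ requires $2^{\Omega(n)}$ copies, even when $M=2^{-\Omega(n)}$.
\begin{proof}
The upper bound in (a) follows from Proposition~\ref{prop:learn} and Eq.~\eqref{eq:renyi}. For (b), Lemma~\ref{lem:sparse} with $\alpha=\alpha_s$ gives $K^{-1}\le\|\psi\|_{2s}/\|\phi\|_{2s}\le K$. So it suffices to output the entanglement of $\phi$~\cite{fattal}.

For the lower bounds we use the familiar fact that a tiny admixture can shift a R\'enyi entropy, and we compute its cost in SE. Take $k+1$ pairs of qubits, each shared between $E$ and $F$, with any remaining qubits in $\ket0$. The first pair is a flag. Let
\be
\ket{\psi_\delta}=\sqrt{1-\delta}\,\ket a+\sqrt\delta\,\ket b,\qquad
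\ket a=\ket{00}\ket u,\quad\ket b=\ket{11}\ket v .
\label{eq:hard}
\ee
For $s>1$, $\ket u$ consists of $k$ Bell pairs $(\ket{00}+\ket{11})/\sqrt2$ and $\ket v=\ket{00}^{\otimes k}$. For $s<1$ the two are exchanged. Put $\kappa=|1-1/s|=1/\alpha_s-1$ and $\delta=2^{-\kappa(k-g)}$, with $0\le g\le k$.

The flag makes the reduced state block diagonal, so
\be
\frac{\tr\psi_{\delta,E}^s}{\tr\psi_{0,E}^s}=(1-\delta)^s+\delta^s2^{k|s-1|}\ge2^{g|s-1|}.
\ee
The entropies of $\psi_\delta$ and of the stabilizer state $\psi_0$ therefore differ by at least $g$. The trace distance between $N$ copies of the two states is at most $\sqrt{N\delta}$. Hence any error below $g/2$ requires
\be
N\ge\frac1{9\delta}=\frac{2^{\kappa(k-g)}}9 .
\label{eq:helstrom}
\ee

It remains to bound the SE, for $0<\alpha<1$. A string that flips neither flag qubit has expectation $(1-\delta)\bra aP\ket a+\delta\bra bP\ket b$. Since $a$ and $b$ are stabilizer states, these strings contribute at most $d(1+\delta^{2\alpha})$ to $\sum_P|\tr(P\psi_\delta)|^{2\alpha}$. Any other string has expectation at most $2\sqrt\delta\,|\bra aP\ket b|$ in modulus. Working pair by pair, $|\bra aP\ket b|\in\{0,2^{-k/2}\}$. Since $\sum_P|\bra aP\ket b|^2=d$, the nonzero value occurs $d2^k$ times. Therefore
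\be
2^{(1-\alpha)M_\alpha(\psi_\delta)}\le1+5\delta^\alpha2^{k(1-\alpha)}
=1+5\cdot2^{\alpha\kappa g+k(1-\alpha/\alpha_s)} .
\label{eq:hardSE}
\ee
The coefficient of $k$ changes sign at $\alpha_s$.

In case (a), take $g=3$ and the largest $k$ with $k(1-\alpha/\alpha_s)\le(1-\alpha)M-3\alpha\kappa-\log6$. Then $M_\alpha(\psi_\delta)\le M$. Since $\kappa\alpha_s=1-\alpha_s$, Eq.~\eqref{eq:helstrom} gives Eq.~\eqref{eq:lower}.

In the other two cases take $k=\lfloor n/2\rfloor-1$. In case (b) we have $\alpha\kappa=1-\alpha$, so Eq.~\eqref{eq:hardSE} gives $M_\alpha(\psi_\delta)\le g+O(1)$. We choose $g=M-O(1)$, and then $k-g=\Omega(n)$.

In case (c) we may assume $\alpha<1$, because $M_\alpha$ is non-increasing. Choose $g=k(\alpha/\alpha_s-1)/(2\alpha\kappa)=\Omega(n)$. Since $\alpha/\alpha_s-1<\alpha\kappa$, we have $g<k/2$, so Eq.~\eqref{eq:helstrom} is exponential in $n$. Equation~\eqref{eq:hardSE} gives $M_\alpha(\psi_\delta)\le2^{-\Omega(n)}$.
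\end{proof}
\end{proposition}

A promise on $M_\alpha$ with $\alpha<1/2$ implies the same promise on $M_{1/2}$. So logarithmic SE guarantees constant error with polynomially many copies if and only if $\alpha<\alpha_s$. By Eqs.~\eqref{eq:cost} and~\eqref{eq:lower}, the optimal exponent of $2^M$ is $\Theta(1/(\alpha_s-\alpha))$, that is, it diverges with critical index one.

The states in Eq.~\eqref{eq:hard} have stabilizer rank two and stabilizer extent at most two. Neither of these measures can therefore replace the SE in Proposition~\ref{prop:learn}.

Queries to the preparation circuit do not move the transition. The state $\psi_\delta$ is prepared by one rotation of a flag qubit, followed by a circuit that does not depend on $\delta$. The circuits for $\psi_\delta$ and $\psi_0$ thus differ by $O(\sqrt\delta)$ in operator norm. By the hybrid argument~\cite{bbbv}, distinguishing them takes $\Omega(\delta^{-1/2})$ queries.

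\section{Efficient purity estimation}
For the purity we give two further protocols. Both have explicit costs, and neither uses results (A) and (B).

The first uses only Bell measurements. A Bell measurement on two copies measures all the commuting observables $P\otimes P$, whose means are $f(P)$~\cite{montanaro,hkp}. Let $\hat f(P)$ be the empirical mean over $N$ rounds. Since $\pur(\psi_E)=d_E^{-1}\sum_{P\in\PP_E}f(P)$, one could sum $\hat f$ over $\PP_E$. That is the swap test, and its noise exceeds the signal. The remedy is to discard the small terms:
\be
\widehat{\pur}_E=\frac1{d_E}\sum_{P\in\PP_E:\ \hat f(P)\ge\tau/2}\hat f(P),
\qquad
\tau=\Big(\frac{\eps}{2\cdot4^M}\Big)^{1/(2-3\alpha)} .
\label{eq:estimator}
\ee

\begin{proposition}\label{prop:bell}
Let $1/2\le\alpha<2/3$ and $M_\alpha(\psi)\le M$. After $N=O(n/(\eps\tau)^2)$ rounds, the estimate in Eq.~\eqref{eq:estimator} has relative error at most $\eps$ for all subsystems $E$ at once.
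\begin{proof}
By Hoeffding's inequality and a union bound over $4^n$ strings, with high probability $|\hat f(P)-f(P)|\le\eps\tau/8$ for every $P$. A retained string then has $f(P)\ge3\tau/8$, so its relative error is at most $\eps/3$. A discarded string has $f(P)<\tau$. Put $Z=\sum_{P\in\PP_E}f(P)$. By Proposition~\ref{prop:sub},
\be
\sum_{P\in\PP_E:\ f(P)<\tau}f(P)\le\tau^{1-\beta}\sum_{P\in\PP_E}f(P)^\beta
=\big(\tau2^{M_\beta(\psi_E)}\big)^{1-\beta}Z
\le(\eps/2)^{1/(2-2\alpha)}Z .
\ee
Since $2-2\alpha\le1$, this is at most $\eps Z/2$. The total error is below $\eps Z$.
\end{proof}
\end{proposition}

Together with Eq.~\eqref{eq:lower}, this places the optimal exponent of $2^M$ for the purity between $(1-\alpha)/(2-3\alpha)$ and $4/(2-3\alpha)$. Proposition~\ref{prop:bell} bounds only the number of copies, since the sum in Eq.~\eqref{eq:estimator} may have exponentially many terms. Polynomial time is provided by Proposition~\ref{prop:learn}.

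The second protocol is designed for doped circuits. It learns the stabilizer code, but avoids tomography of the logical state. Instead it measures the swap on $E$, projected onto the code and averaged over all pairs of copies.

\begin{proposition}\label{prop:nullity}
Let $\psi$ have nullity at most $\nu$, with $\nu\ge1$. For any given $E$, $\pur(\psi_E)$ can be estimated to relative error $\eps$ with
\be
O\big(n+\nu\,2^{\nu/2}/\eps^2\big)
\ee
copies and time $\poly(n,2^\nu,1/\eps)$. Conversely, if $\nu\ge5$, $\eps\le1/8$, and both $E$ and $F$ contain at least $\nu$ qubits, every protocol needs $\Omega(2^{\nu/2}/\eps^2)$ copies. See App.~\ref{app:nullity} for the proof.
\end{proposition}

In particular, $O(n+t2^{t/2}/\eps^2)$ copies suffice for any state prepared with $t\ge1$ $T$ gates.

{\em Conclusions.---} A small SE makes exponentially small purities measurable precisely when its index is below $2/3$. No stabilizer group is required. The reason is Lemma~\ref{lem:young}, which turns a bound in the Pauli basis into a relative bound on the Schmidt coefficients. The same lemma bounds the SE of every subsystem and yields the nearly optimal cost for states of small nullity.

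Several questions remain open. The exponent below the transition is determined here only up to a constant factor, and Proposition~\ref{prop:nullity} leaves a gap of a factor $\nu$ and an additive $n$. For non-integer $s$, we have shown that the output of the compression algorithm determines $S_s$, but not that $S_s$ can be computed from it efficiently. Finally, all the results assume a pure global state, and an extension to noisy states would be useful for experiments.

\appendix

\section{Proof of Proposition~\ref{prop:sub}}\label{app:sub}
Put $Z=\sum_{P\in\PP_E}f(P)=d_E\|\psi\|_4^4$. If $\ket u$ and $\ket v$ have coefficient matrices $U$ and $V$, then $\tr_F\ket u\bra v=UV^\dagger$. Parseval's identity and H\"older's inequality give
\be
\sum_{P\in\PP_E}|\bra vP\ket u|^2=d_E\tr(UV^\dagger VU^\dagger)\le d_E\|u\|_4^2\|v\|_4^2 .
\label{eq:parseval}
\ee

We first introduce a smoothed version of $\psi$,
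\be
\sigma=\frac1d\sum_{Q\in\PP}f(Q)\,Q\psi Q .
\ee
This is a state, because $\sum_Qf(Q)=d$. Let $\chi(P,Q)=\pm1$ be the commutation sign. The function $f$ is its own symplectic Fourier transform~\cite{gnw}:
\be
\frac1d\sum_Qf(Q)\chi(P,Q)=\frac1d\sum_Q\tr(Q\psi)\tr(QP\psi P)=\tr(\psi P\psi P)=f(P).
\ee
It follows that $\tr(P\sigma)=\tr^3(P\psi)$. Since $\psi$ has rank one, we also have
\be
\psi\sigma\psi=w\,\psi,\qquad w=\frac1d\sum_Qf(Q)^2=2^{-M_2(\psi)} .
\label{eq:sandwich}
\ee

Consider the bilinear map $B$ that sends two operators $G,G'$ to the list $\big(\tr(PG\sigma G')\big)_{P\in\PP_E}$. We bound it in two ways.

For Pauli strings $Q,Q'$, the operator $Q'PQ$ is a Pauli string up to a phase. By Eq.~\eqref{eq:parseval},
\be
|B(Q,Q')|_1=\sum_{P\in\PP_E}|\bra\psi Q'PQ\ket\psi|^3\le\sum_{P\in\PP_E}|\bra\psi Q'PQ\ket\psi|^2\le Z .
\ee
Expanding $G$ and $G'$ in the Pauli basis gives
\be
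|B(G,G')|_1\le Z\,\NN_1(G)\NN_1(G').
\label{eq:end0}
\ee

Next, $G\sigma G'$ is a convex combination of operators $\ket u\bra v$ with $\ket u=GQ\ket\psi$ and $\ket v=G'^\dagger Q\ket\psi$. Apply Eq.~\eqref{eq:parseval} to each of them, and then Lemma~\ref{lem:young} with $s=2$. Since $\|Q\psi\|_4=\|\psi\|_4$, we obtain
\be
|B(G,G')|_2\le Z^{1/2}\,\NN_{4/3}(G)\NN_{4/3}(G').
\label{eq:end1}
\ee

Interpolate between Eqs.~\eqref{eq:end0} and~\eqref{eq:end1} with $\theta=4-2/\alpha\in[0,1)$. The input exponent $p$ satisfies $1/p=1-\theta/4$, so $p=2\alpha$. The output exponent $q$ satisfies $1/q=1-\theta/2$, so $q=2\beta$. The norm is at most $Z^{1-\theta/2}=Z^{1/q}$. Taking $G=G'=\psi$ and using Eq.~\eqref{eq:sandwich},
\be
w^{2\beta}\sum_{P\in\PP_E}|\tr(P\psi)|^{2\beta}\le Z\,\NN_{2\alpha}(\psi)^{4\beta}=Z\,2^{M_\alpha(\psi)} .
\ee
This is the first inequality in Eq.~\eqref{eq:sub}. The second follows from $M_2\le M_\alpha$ and $(1+2\beta)/(1-\beta)=2/(2-3\alpha)$.

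For tightness, take the state in Eq.~\eqref{eq:hard} with $s=2$ and $\delta=2^{-k/2}$, on $n=2k+2$ qubits. Its reduced state has $2(2^k-1)$ Pauli expectations of modulus $\delta$, and at most two other nonzero ones. Thus $Z\le4$ and $(1-\beta)M_\beta(\psi_{\delta,E})\ge(1-\beta)k-2$. On the other hand, Eq.~\eqref{eq:hardSE} gives $M_\alpha(\psi_\delta)\le(1-\beta)k+O(1)$ and $M_2(\psi_\delta)\le M_{2/3}(\psi_\delta)=O(1)$. \qed

\section{Proof of Proposition~\ref{prop:nullity}}\label{app:nullity}
Let $S$ be the stabilizer group of $\psi$, so $|S|\ge2^{n-\nu}$. Suppose that $\ket u$ and $\ket v$ are fixed by $S$ and that $\|u\|_2=1$. Then $\bra uP\ket v=0$ unless $P$ commutes with $S$, which leaves at most $d2^\nu$ strings. H\"older's inequality gives $\NN_{4/3}(\ket v\bra u)\le2^{\nu/4}\NN_2(\ket v\bra u)$. By Eq.~\eqref{eq:compare},
\be
\|v\|_4\le2^{\nu/4}\,\|v\|_2\,\|u\|_4 .
\label{eq:code}
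\ee

\subsection{Learning the code}
This step is a version of Bell difference sampling~\cite{montanaro,learning}. Set $\mu=\eps^22^{-\nu/2}/800$ and perform $m$ rounds of Bell measurement. Let $A$ be the set of strings $P$ for which $P\otimes P$ takes the same value in every round. If the outcomes are labelled by the strings $Q_1,\dots,Q_m$, then $A$ consists of the strings that commute with all the products $Q_1Q_j$. Hence, up to phases, $A$ is a group containing $S$, and it can be found by Gaussian elimination.

A given $P$ lies in $A$ with probability at most $[(1+f(P))/2]^{m-1}$. A string that does not commute with $S$ has $f(P)=0$. The other strings form at most $4^\nu$ cosets of $S$, and both $f$ and membership in $A$ are constant on each coset. The probability that $A$ contains a string with $f(P)<1-\mu$ is therefore at most
\be
4^n2^{-(m-1)}+4^\nu e^{-(m-1)\mu/2}.
\ee
This is below $1/20$ for some $m=O(n+\nu/\mu)$. Assume from now on that no such string occurs.

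Anticommuting strings satisfy $f(P)+f(P')\le1$, so the elements of $A$ commute. Give each element the sign that makes its expectation positive, and hence at least $1-\mu$. For two such signed strings, $(1-g)(1-g')\ge0$ implies $\tr(gg'\psi)\ge1-2\mu>0$. The signed strings thus form a stabilizer group $\hat S\supseteq S$. Its projector $\Pi=|\hat S|^{-1}\sum_{g\in\hat S}g$ satisfies $\tr(\Pi\psi)\ge1-\mu$. Measuring generators of $A$ on one copy reveals the signs with probability at least $1-\mu$.

Let $\ket u=\Pi\ket\psi/\|\Pi\psi\|_2$. Measuring $\Pi$ turns a copy of $\psi$ into a copy of $u$ with probability at least $1-\mu$. The vector $\ket\psi-\ket u$ is fixed by $S$ and has norm at most $\sqrt{2\mu}$. Equation~\eqref{eq:code} gives $\|\psi-u\|_4\le(\eps/20)\|u\|_4$. It therefore suffices to estimate $p=\|u\|_4^4$ to relative error $\eps/2$.

\subsection{The projected swap}
Let $T_E$ be the swap of two copies of $E$. On $N$ copies of $u$, measure
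\be
H=\binom N2^{-1}\sum_{i<j}h_{ij},\qquad h=(\Pi\otimes\Pi)\,T_E\,(\Pi\otimes\Pi).
\ee
Its mean is $p$. Without the projectors, this is the averaged swap of Refs.~\cite{acharya,bow}. The projectors remove the dependence on $d_E$ from its relative variance.

Terms on disjoint pairs are uncorrelated. Counting the terms that share one or two indices gives
\be
\operatorname{Var}H\le\frac{4\zeta_1}N+\frac{2\zeta_2}{N(N-1)},\qquad
\zeta_1=\bra u^{\otimes3}h_{12}h_{13}\ket u^{\otimes3},\quad
\zeta_2=\bra u^{\otimes2}h^2\ket u^{\otimes2}.
\ee

Contracting the second and third copies shows that $\zeta_1=\|y\|_2^2$, where $\ket y=\Pi(u_E\otimes I_F)\ket u$. Let $\ket v$ be a unit vector in the range of $\Pi$, and let $U,V$ be the coefficient matrices of $u,v$. By H\"older's inequality and Eq.~\eqref{eq:code},
\be
|\langle v|y\rangle|=|\tr(V^\dagger UU^\dagger U)|\le\|v\|_4\|u\|_4^3\le2^{\nu/4}p .
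\ee
Hence $\zeta_1\le2^{\nu/2}p^2$.

For $\zeta_2$, write each $g\in\hat S$ as $g_Eg_F$, with Hermitian factors supported on $E$ and $F$. Then $g_F\ket u=g_E\ket u$. Expanding the projectors in $T_E(\Pi\otimes\Pi)T_E$ gives
\be
\zeta_2=\frac1{|\hat S|^2}\sum_{g,g'}\bra ug'_Eg_F\ket u\bra ug_Eg'_F\ket u
=\frac1{|\hat S|^2}\sum_{g,g'}|\bra ug_Eg'_E\ket u|^2
=\frac1{|\hat S|}\sum_g\bra ug_E\ket u^2 .
\ee
Let $\hat S_F$ be the subgroup supported on $F$. Up to signs, the map $g\mapsto g_E$ is $|\hat S_F|$-to-one, so the last sum is at most $|\hat S_F|\,d_Ep$. Moreover $|\hat S_F|\le\sum_{P\in\PP_F}\bra uP\ket u^2=d_Fp$. Thus $\zeta_2\le dp^2/|\hat S|\le2^\nu p^2$, and
\be
\frac{\operatorname{Var}H}{p^2}\le\frac{4\cdot2^{\nu/2}}N+\frac{2\cdot2^\nu}{N(N-1)} .
\ee
By Chebyshev's inequality, $N=O(2^{\nu/2}/\eps^2)$ gives relative error $\eps/4$ with probability at least $9/10$.

It remains to implement the measurement. A Clifford decoding maps each copy of $u$ to at most $\nu$ qubits, so $h$ becomes a matrix of dimension at most $4^\nu$. Its entries are matrix elements of a Clifford circuit, each computable in time $\poly(n)$~\cite{bravyi}. By H\"older's inequality and Eq.~\eqref{eq:code}, each has modulus at most $2^\nu p$. The operator norm of $h$ thus satisfies $\|h\|_{\rm op}\le8^\nu p$. Phase estimation of $H/\|h\|_{\rm op}$ to precision $\eps8^{-\nu}/4$ adds an error of at most $\eps p/4$, and takes time $\poly(n,2^\nu,1/\eps)$.

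\subsection{Lower bound}
Take the states in Eq.~\eqref{eq:hard} with $s=2$ and $k=\nu-1$. They are stabilized by $ZZ$ on each of the $\nu$ pairs and by $Z$ on each remaining qubit, so their nullity is at most $\nu$. Their purity is $(1-\delta)^22^{-k}+\delta^2$.

Compare $\delta=2^{-k/2}\le1/4$ with $\delta'=(1+8\eps)\delta\le1/2$. The first purity is at most $2\delta^2$. The second exceeds it by at least $16\eps(1-\delta)\delta^2\ge12\eps\delta^2$. Their ratio is at least $1+6\eps>(1+\eps)/(1-\eps)$, so an estimate with relative error $\eps$ distinguishes the two states. The angle between the two vectors is
\be
\arcsin\sqrt{\delta'}-\arcsin\sqrt\delta\le\sqrt2\,\big(\sqrt{\delta'}-\sqrt\delta\big)\le4\sqrt2\,\eps\sqrt\delta .
\ee
The trace distance between $N$ copies is therefore at most $\sqrt{32N\eps^2\delta}$. It must be at least $1/3$, which gives $N\ge2^{(\nu-1)/2}/(288\eps^2)$. \qed

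\end{document}
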